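# Multi-bubble solutions of the biharmonic Liouville equation on every non-contractible domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clapp, Muñoz and Musso proved that the Navier problem for $\Delta^2u=\rho^4k(x)e^u$ in $\Omega\subset\mathbb R^4$ has a solution with any prescribed number $m$ of bubbles, provided $\Omega$ has nontrivial cohomology. We prove this for every non-contractible domain, which is the weakest possible homotopy-invariant hypothesis. Unless $\Omega$ is homotopy equivalent to a graph, we show that the number of $m$-bubble solutions grows at least linearly in $m$. No symmetry or nondegeneracy is assumed. We also treat the polyharmonic equation in all even dimensions $N\ge4$.

## 1. Results

Let $N=2n\ge4$, let $\Omega\subset\mathbb R^N$ be a smooth bounded domain, and let $k\in C^2(\overline\Omega)$ be positive on $\overline\Omega$. For small $\rho>0$ consider
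$$(-\Delta)^nu=\rho^Nk(x)e^u\ \text{ in }\Omega,\qquad u=\Delta u=\dots=\Delta^{n-1}u=0\ \text{ on }\partial\Omega. \tag{1}$$
Put $\Lambda=N!\,|S^N|$, so that $\Lambda=64\pi^2$ for $N=4$. Let
$$G(x,y)=-2N\log|x-y|+H(x,y)$$
be the Navier Green function, normalized by $(-\Delta_x)^nG=\Lambda\delta_y$.

Write $F_m(X)$ for the space of ordered $m$-tuples of distinct points of $X$. The symmetric group $\mathfrak S_m$ acts freely on it. The location of the bubbles is governed by
$$\varphi(\xi)=-\sum_j\big(2\log k(\xi_j)+H(\xi_j,\xi_j)\big)-\sum_{i\ne j}G(\xi_i,\xi_j),\qquad \xi\in F_m(\Omega).$$

We say that (1) has **at least $\nu$ $m$-bubble solutions** if there are a compact set $\mathcal C\subset F_m(\Omega)$ and a constant $C$ with the following property. For every small $\rho$ there are $\nu$ distinct solutions, each satisfying
$$\Big\|u-\sum_{j=1}^m\big[H(\cdot,\xi_j)-N\log(\lambda_j^2+|\cdot-\xi_j|^2)\big]\Big\|_\infty+\Big|\rho^N\!\int_\Omega ke^u-m\Lambda\Big|\le C\rho|\log\rho| \tag{2}$$
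for some $\xi\in\mathcal C$ and $\lambda_j\in[\rho/C,C\rho]$. Such solutions blow up at $m$ uniformly separated interior points and stay bounded away from those points.

### Previously known results

For $N=4$, Baraket, Dammak, Ouni and Pacard [1] constructed solutions near nondegenerate critical points of $\varphi$. Clapp, Muñoz and Musso [6] replaced nondegeneracy by a min-max condition and deduced their main theorem:

> If $N=4$ and $H^j(\Omega;\mathbb K)\ne0$ for some $j\ge1$ and some field $\mathbb K$, then for every $m$ there is at least one $m$-bubble solution.

Morlando [14] extended the conditional min-max construction to all even $N$, and to Dirichlet conditions, which we do not treat. Chen and Deng [5] treat a nonlocal analogue, assuming a stable critical point. Lin, Wang and Wei [13] computed the Leray–Schauder degree of the fourth-order mean field equation. It depends on $\Omega$ only through its Euler characteristic, so it does not distinguish an acyclic domain from a ball.

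To my knowledge, the hypothesis of [6] has remained the most general topological condition giving existence for all $m$. I also know of no lower bound growing with $m$ that holds without nondegeneracy or symmetry.

### New results

Let $d(\Omega)$ be the largest $j$ such that $H^j(\Omega;A)\neq0$ for some *local* coefficient system $A$. For $N=4$, Lemma 3 gives:

| $d(\Omega)$ | Domains |
|---|---|
| 0 | contractible |
| 1 | homotopy equivalent to a wedge of one or more circles |
| 3 | $\partial\Omega$ is disconnected, or $\pi_1(\partial\Omega)\to\pi_1(\overline\Omega)$ is not onto |
| 2 | all others |

Let $s_p(m)$ be the sum of the digits of $m$ in base $p$, and put $\sigma(m)=\min_{p\text{ prime}}s_p(m)$. Then $\sigma(m)\le\log_2(m+1)$.

**Theorem A.** *Let $N=4$, let $\Omega$ be non-contractible, and put $d=d(\Omega)$.*

1. *For every $m\ge1$, the number of $m$-bubble solutions is at least*
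$$\max\{2,\ (d-1)(m-\sigma(m))+1\}.$$
2. *If $m$ is a prime power, it is at least $(d-1)(m-1)+2$.*
3. *Suppose $H^j(\Omega;\mathbb F_2)\ne0$ for some $j\in\{2,3\}$. For a residual set of positive $k\in C^2(\overline\Omega)$ and every $m$, it is at least $\beta_j(m)$, where*
$$\sum_m\beta_2(m)t^m=\prod_{i\ge0}(1-t^{2^i})^{-1},\qquad \sum_m\beta_3(m)t^m=\prod_{i\ge0}(1-t^{2^i})^{-i-1}.$$
*These numbers grow faster than every power of $m$.*

For example, a domain with a cavity has at least $2m$ solutions with $m$ bubbles when $m$ is a prime power, and at least $2m+1-2\log_2(m+1)$ for every $m$.

The hypothesis is strictly weaker than that of [6]. Lickorish [12] showed that every perfect group with a finite balanced presentation is the fundamental group of the complement of a smooth compact contractible 4-manifold in $S^4$. This complement is a smooth bounded domain in $\mathbb R^4$, and it is acyclic by Alexander duality. So [6] does not apply. If the group is nontrivial, then $d\ge2$, and Theorem A gives at least $m+1-\log_2(m+1)$ solutions.

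No weaker homotopy-invariant hypothesis suffices. On a ball with $k\equiv1$, all solutions are radially decreasing, by Troy's theorem [17] for the cooperative system satisfied by $(u,-\Delta u)$. Hence there are no $m$-bubble solutions with $m\geq2$. We do not claim that the numerical bounds are optimal.

For general $N$, call $\Omega$ **$(d,\mathbb K)$-essential** if there are a finite $d$-dimensional simplicial complex $Y$, a local system $L$ of $\mathbb K$-vector spaces on $Y$, and a map $f:\Omega\to Y$ such that
$$f_*:H_d(\Omega;f^*L)\to H_d(Y;L)$$
is nonzero. The rank of $L$ may be infinite.

**Theorem B.** *Let $N\ge4$ be even and $m\ge1$. The number of $m$-bubble solutions is at least:*

1. *one, if $\Omega$ is not contractible;*
2. *two, if $H^1(\Omega;\mathbb Z)\neq0$;*
3. *$(d-1)(m-s_p(m))+1$, if $\Omega$ is $(d,\mathbb F_p)$-essential with $d\ge2$;*
4. *$(d-1)(m-1)+2$, if moreover $m=p^i$ for some $i\ge0$.*

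Sections 2 and 3 reduce the problem to a function on a configuration space. Section 4 produces a $d$-cycle of $\Omega$ with local coefficients. In Section 5 we show that its $m$-th power detects the cohomology classes of $\mathfrak S_m$ that survive on $F_m(\mathbb R^d)/\mathfrak S_m$. These classes force distinct critical values. Their use to estimate the genus and category of configuration spaces is due to Vassiliev [18], Roth [15], Karasev [10], and Blagojević, Lück and Ziegler [3].

## 2. The finite-dimensional reduction

The reduction and its ansatz come from [8, 6, 14]. We give a short proof of the version we need.

**Proposition 1.** *Let $\mathcal O\Subset F_m(\Omega)$ be open, connected and $\mathfrak S_m$-invariant. For small $\rho$ there are $\mathfrak S_m$-invariant $C^1$ maps $\mathcal O\ni\xi\mapsto u_\xi\in C(\overline\Omega)$ and $\Phi_\rho:\mathcal O\to\mathbb R$ such that:*

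- *$u_\xi$ satisfies (2), uniformly in $\xi$;*
- *$u_\xi$ solves (1) whenever $\nabla\Phi_\rho(\xi)=0$;*
- *$\Phi_\rho\to\varphi$ in $C^1_{\rm loc}(\mathcal O)$ as $\rho\to0$.*

We use the iterated maximum principle: if $(-\Delta)^nv\ge0$ in $\Omega$ and the Navier data $(-\Delta)^jv|_{\partial\Omega}$, $0\le j<n$, are nonnegative, then $v\ge0$. Also,
$$(-\Delta)^j\log(1/|x|)=a_j|x|^{-2j},\qquad a_j>0\quad(1\le j<n). \tag{3}$$
In particular, $0\le G(x,y)\le2N\log(\operatorname{diam}\Omega/|x-y|)$. Write $\mathcal Gg=\Lambda^{-1}\int_\Omega G(\cdot,y)g(y)\,dy$ and $\ell=|\log\rho|$.

*Proof.* **Step 1: the ansatz.** Put $r_j=|x-\xi_j|$ and define
$$b_j(x)=\log k(x)+H(x,\xi_j)+\sum_{i\ne j}G(x,\xi_i),\qquad N!\,(2\lambda_j)^N=\rho^Ne^{b_j(\xi_j)},$$
$$w_j=N!\Big(\frac{2\lambda_j}{\lambda_j^2+r_j^2}\Big)^N,\qquad w=\sum_jw_j,\qquad U=\mathcal Gw,\qquad W=\rho^Nke^U.$$
The standard bubble satisfies $(-\Delta)^n[-N\log(\lambda_j^2+r_j^2)]=w_j$ and $\int_{\mathbb R^N}w_j=\Lambda$. Comparing Navier data gives
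$$U=\sum_j\big[H(\cdot,\xi_j)-N\log(\lambda_j^2+r_j^2)\big]+O(\rho^2).$$
Thus, on a fixed small ball around $\xi_j$,
$$W=w_j\exp\big(b_j(x)-b_j(\xi_j)+O(\rho^2)\big). \tag{4}$$
Outside these balls, $W$ and $w$ are $O(\rho^N)$. All these remainder bounds persist after one $\xi$-derivative. In the norm
$$\|h\|_*=\sup_\Omega\frac{|h|}{\sum_j\rho(\rho+r_j)^{-N-1}}$$
we therefore have
$$\|W-w\|_*\le C\rho,\qquad \|\partial_\xi(W-w)\|_*\le C. \tag{5}$$
Moreover $\|w\|_*\le C$, $\|h\|_{L^1}\le C\|h\|_*$ and $\|\mathcal Gh\|_\infty\le C\ell\|h\|_*$.

Set
$$Z_{0j}=\frac{\lambda_j^2}{\lambda_j^2+r_j^2},\qquad Z_{ij}=\frac{\lambda_j(x-\xi_j)_i}{\lambda_j^2+r_j^2}\quad(1\le i\le N).$$
The number $\kappa=\int_{\mathbb R^N}w_jZ_{1j}^2>0$ depends only on $N$. Differentiating the bubble equation in its parameters and comparing Navier data gives
$$\mathcal G(w_jZ_{ij})=Z_{ij}+O(\rho)\quad(i\ge1),\qquad \mathcal G\big(w_j(Z_{0j}-\tfrac12)\big)=Z_{0j}+O(\rho). \tag{6}$$
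From now on $i$ ranges over $1,\dots,N$.

**Step 2: the linear problem.** Given $h\in C(\overline\Omega)$ and $t\in\mathbb R^{Nm}$, consider
$$\psi=\mathcal G\Big(w\psi+h+\sum c_{ij}w_jZ_{ij}\Big),\qquad \int_\Omega w_jZ_{ij}\psi=t_{ij}. \tag{7}$$
We claim that for small $\rho$ there is a unique solution $(\psi,c)$, and that
$$\|\psi\|_\infty\le C(\ell\|h\|_*+|t|). \tag{8}$$

Multiply the first equation in (7) by $w_jZ_{ij}$ and integrate, using (6) and the symmetry of $\mathcal G$. The terms $\int w_jZ_{ij}\psi$ cancel, and we obtain
$$\kappa c_{ij}=-\int_\Omega hZ_{ij}+O\big(\rho\|\psi\|_\infty+\rho\|h\|_*\big). \tag{9}$$
Multiplying instead by $w_j(Z_{0j}-\frac12)$, the terms $\int w_jZ_{0j}\psi$ cancel, and
$$\Big|\int_\Omega w_j\psi\Big|\le C\big(\|h\|_*+\rho\|\psi\|_\infty\big). \tag{10}$$

Suppose (8) fails. Then along a sequence $\rho\to0$ we have $\|\psi\|_\infty=1$ and $\ell\|h\|_*+|t|\to0$. By (9) and (10), $\ell|c|\to0$ and $\ell\int w_j\psi\to0$.

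Let $\omega(y)=N!\,2^N(1+|y|^2)^{-N}$ and
$$\mathcal Kg(x)=\frac{2N}{\Lambda}\int_{\mathbb R^N}\log\frac{1+|x|}{|x-y|}\,\omega(y)g(y)\,dy.$$
Put $\psi_j(y)=\psi(\xi_j+\lambda_jy)$, extended by zero. In $\mathcal G(w_j\psi)$, decompose
$$G(x,y)=2N\log\frac{\lambda_j+r_j}{|x-y|}+\big[H(x,\xi_j)-2N\log(\lambda_j+r_j)\big]+\big[H(x,y)-H(x,\xi_j)\big].$$
The first bracket is independent of $y$ and is $O(\ell)$, so it contributes $o(1)$. The second also contributes $o(1)$, since $w_j$ concentrates at $\xi_j$. Hence, uniformly in $\Omega$,
$$\psi(x)=\sum_j(\mathcal K\psi_j)\big((x-\xi_j)/\lambda_j\big)+o(1). \tag{11}$$

As an $L^1(dy)$-valued function of $x$, the kernel of $\mathcal K$ is continuous and vanishes at infinity. Pass to weak-* limits $\psi_j\rightharpoonup g_j$ in $L^\infty$. Then $\mathcal K\psi_j\to\mathcal Kg_j$ uniformly, and $\mathcal Kg_j$ vanishes at infinity. By (11), $g_j=\mathcal Kg_j$ for each $j$, and some $g=g_j$ is nonzero. Furthermore,
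$$\int\omega g=0,\qquad \int\omega g\,\frac{y_i}{1+|y|^2}=0.$$

Under stereographic projection $x\mapsto\hat x$, the function $g$ has mean zero on $S^N$ and satisfies
$$g(\hat x)=-\frac{2N}{|S^N|}\int_{S^N}\log|\hat x-\hat y|\,g(\hat y)\,d\hat y+\text{const}.$$
This integral operator acts on spherical harmonics of degree $l\ge1$ by $\binom{l+N-1}{N}^{-1}$; see [2]. Thus $g$ has degree one, so it is a combination of the functions $y_i/(1+|y|^2)$ and $(|y|^2-1)/(|y|^2+1)$. Vanishing at infinity excludes the last function, and orthogonality excludes the others. This contradiction proves (8).

Problem (7) is Fredholm of index zero, so (8) and (9) give unique solvability.

**Step 3: the nonlinear problem.** In (7) take $t=0$ and
$$h=h(\psi)=(W-w)e^\psi+w(e^\psi-1-\psi).$$
On a ball $\|\psi\|_\infty\le C_1\rho\ell$, we have $\|h-(W-w)\|_*=O(\rho^2\ell^2)$, and $h$ has Lipschitz constant $O(\rho\ell)$. By (5) and (8), for $C_1$ large and $\rho$ small the contraction principle gives a unique solution in this ball. By (9), $|c|\le C\rho$.

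The function $u_\xi=U+\psi$ satisfies (2) and
$$(-\Delta)^nu_\xi-\rho^Nke^{u_\xi}=\sum c_{ij}w_jZ_{ij}.$$
It is invariant under relabelling by uniqueness, and $C^1$ in $\xi$ by the implicit function theorem.

Differentiating (7) shows that $\partial_\xi\psi$ solves a problem of the same form, with data $h',t'$ satisfying
$$\|h'\|_*\le C\ell+C\rho\ell\|\partial_\xi\psi\|_\infty,\qquad |t'|\le C\ell.$$
Here we used (5) and $\|\partial_\xi w\|_*+\|\partial_\xi(w_jZ_{ij})\|_*\le C/\rho$. Hence $\|\partial_\xi\psi\|_\infty\le C\ell^2$, and
$$\partial_{(\xi_j)_i}u_\xi=2NZ_{ij}/\lambda_j+O(\ell^2).$$

**Step 4: the reduced function.** Let
$$J(\xi)=\frac12\int u_\xi(-\Delta)^nu_\xi-\rho^N\int ke^{u_\xi}.$$
Step 3 gives
$$\partial_{(\xi_j)_i}J=2N\kappa\,c_{ij}/\lambda_j+O(\ell^2|c|).$$
So $\nabla J=0$ implies $c=0$, and then $u_\xi$ solves (1).

By (9), (4) and the identity $w_jZ_{ij}=-\frac{\lambda_j}{2N}\partial_{x_i}w_j$,
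$$\kappa c_{ij}=-\int(W-w)Z_{ij}+O(\rho^2\ell^2)=-\frac{\lambda_j\Lambda}{2N}\,\partial_{x_i}b_j(\xi_j)+O(\rho^2\ell^2).$$
Since $\nabla_{\xi_j}\varphi=-2\nabla_xb_j(\xi_j)$, it follows that $\nabla J=\frac\Lambda2\nabla\varphi+O(\rho\ell^2)$. Take $\Phi_\rho=2J/\Lambda+\text{const}$, normalized to agree with $\varphi$ at one fixed point of the connected set $\mathcal O$. ∎

## 3. A descent direction at the boundary

Let $t(x)=\operatorname{dist}(x,\partial\Omega)$. Put $V=\chi(t)\nabla t$, where $\chi\ge0$ is a smooth cutoff equal to $1$ near $0$ and with sufficiently small support. Write $\mathbf V(\xi)=(V(\xi_1),\dots,V(\xi_m))$.

**Lemma 2.** *For all small $\delta>0$, we have $\mathbf V\cdot\nabla\varphi\le-1$ at every $\xi\in F_m(\Omega)$ with $\min_jt(\xi_j)=\delta$.*

*Proof.* Write a point near the boundary as $y=y_0+t\eta$, where $y_0\in\partial\Omega$ and $\eta$ is the inner unit normal at $y_0$. Put
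$$\bar y=y_0-t\eta,\qquad r=|x-y|,\qquad \bar r=|x-\bar y|,\qquad s=(x-y_0)\cdot\eta.$$
For small $t$, the interior and exterior ball conditions give
$$\bar r\ge t,\quad s\ge-C\bar r^2\quad\text{in }\overline\Omega,\qquad\qquad |s|\le C\bar r^2\quad\text{on }\partial\Omega.$$
In particular, $r^2=\bar r^2-4ts=\bar r^2(1+O(t))$ on $\partial\Omega$.

The function $A(x)=\eta\cdot\nabla_yH(x,y)$ is polyharmonic, with the Navier data of $2N(t-s)/r^2$. The function $A_0=2N(t+s)/\bar r^2$ is also polyharmonic in $\Omega$. On $\partial\Omega$, for $0\le j<n$,
$$|\Delta^j(A-A_0)|\le C\Big|\frac{t-s}{r^{2j+2}}-\frac{t+s}{\bar r^{2j+2}}\Big|\le C\,\frac{t^2+|s|}{\bar r^{2j+2}}\le C\bar r^{-2j}.$$
By (3) and the maximum principle, $|A-A_0|\le C\log(R/\bar r)\le C|\log t|$ in $\Omega$, for a fixed large $R$. Since $A_0\ge-C$ and $A_0(y)=N/t$, we obtain
$$\eta\cdot\nabla_yH(x,y)\ge-C|\log t|\quad(x\in\Omega),\qquad \eta\cdot\nabla_yH(x,y)\big|_{x=y}\ge\frac Nt-C|\log t|.$$

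Now write
$$\varphi=-2\sum_j\log k(\xi_j)-\sum_{i,j}H(\xi_i,\xi_j)+2N\sum_{i\ne j}\log|\xi_i-\xi_j|.$$
The first and last sums have bounded derivatives along $\mathbf V$, because $V$ is Lipschitz. By the symmetry of $H$,
$$\mathbf V\cdot\nabla\varphi\le-2N/\delta+C|\log\delta|.\qquad∎$$

Fix such a $\delta$, small enough that $M=\{x\in\Omega:t(x)\ge\delta\}$ is diffeomorphic to $\overline\Omega$ and $V=\nabla t$ near $\partial M$. Put $F=F_m(M)$, and let $\partial F$ be the set of configurations with a point on $\partial M$.

Call a $C^1$ function $\Phi$ on $F_m(\Omega)$ **admissible** if:

- it is $\mathfrak S_m$-invariant;
- every set $\{\xi\in F:\Phi(\xi)\ge c\}$ is compact;
- $\mathbf V\cdot\nabla\Phi<0$ on $\partial F$.

Since $\varphi\to-\infty$ at collisions in $M^m$, Lemma 2 shows that $\varphi$ is admissible.

## 4. Non-contractible domains are essential

We use the Stallings–Swan theorem [16]: a torsion-free group of cohomological dimension at most one over a nonzero commutative ring is free.

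**Lemma 3.** *Put $d=d(\Omega)$.*

1. *$d\le1$ if and only if $\Omega$ is homotopy equivalent to a graph, and $d=0$ if and only if $\Omega$ is contractible.*
2. *If $d\ge2$, then $\Omega$ is $(d,\mathbb K)$-essential for some field $\mathbb K$.*
3. *Let $N=4$. Then the table in Section 1 holds. If $d\geq2$, then $\Omega$ is $(d,\mathbb F_p)$-essential for every prime $p$.*

*Proof.* The manifold $M$ is homotopy equivalent to a finite simplicial complex $X$ of dimension at most $N-1$. Let $\pi=\pi_1X$, and denote universal covers by a tilde.

(1) Suppose $d\le1$. For every abelian group $A$ and every $j\ge2$,
$$H^j(\tilde X;A)=H^j(X;\operatorname{Hom}(\mathbb Z\pi,A))=0.$$
So $\tilde X$ is contractible. Then $\pi$ is torsion-free of cohomological dimension at most one, hence free, and $X$ is homotopy equivalent to a graph. The remaining assertions follow at once.

(2) Let $Y$ be the $d$-skeleton of $X$. As in Wall [19], the obstructions to deforming $\mathrm{id}_X$ into $Y$ lie in $H^j(X;\pi_j(X,Y))$ for $j>d$, so they vanish. We obtain $f:X\to Y$ whose composite with the inclusion is homotopic to the identity. Thus $f_*$ is injective on homology with any local coefficients.

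For a $\mathbb K\pi$-module $A$, finiteness of $X$ gives $H_d(X;A^*)=H^d(X;A)^*$. It therefore suffices to find such an $A$ with $H^d(X;A)\neq0$.

The functor $H^d(X;-)$ is nonzero, right exact, and commutes with direct sums. Hence $P=H^d(X;\mathbb Z\pi)\ne0$ and $H^d(X;\mathbb K\pi)=P\otimes\mathbb K$. As a summand of $H^d(Y;\mathbb Z\pi)$, the module $P$ is finitely generated over $\mathbb Z\pi$. If $P\otimes\mathbb Q=0$, then a positive integer annihilates $P$, so $P\otimes\mathbb F_p\neq0$ for some $p$.

(3) Poincaré–Lefschetz duality gives
$$H^3(X;\mathbb Z\pi)\cong H_1(\tilde M,\partial\tilde M)\cong\tilde H_0(\partial\tilde M).$$
This group is free abelian. It is nonzero exactly when $\partial\tilde M$ is disconnected, which is the condition in the table. This proves the table and the case $d=3$.

Let $d=2$, and suppose that $H^2(X;A)=0$ for all $\mathbb F_p\pi$-modules $A$. Then $H^2(\tilde X;\mathbb F_p)=0$. The integral homology of $\tilde X$ injects into that of the 2-complex $\tilde Y$. So it vanishes above degree two, and $H_2(\tilde X)$ is free abelian, hence zero.

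Thus $X$ is a finite aspherical complex, and $\pi$ is torsion-free of cohomological dimension at most one over $\mathbb F_p$. It follows that $\pi$ is free and $d\le1$, a contradiction. ∎

## 5. Counting critical values

For admissible $\Phi$ and $a\in\mathbb R$, put
$$K=\{\xi\in F:\nabla\Phi(\xi)=0,\ \Phi(\xi)\ge a\}.$$
Call this compact set **scattered** if $K/\mathfrak S_m$ is covered by finitely many disjoint open sets, each null-homotopic in $F/\mathfrak S_m$.

**Proposition 4.** *In each case of Theorem B, let $\nu$ be the asserted number. There is a compact set $Q'\subset F$ with the following property. If $\Phi$ is admissible, $a<\min_{Q'}\Phi$, and $K$ is scattered, then $\Phi|_F$ has at least $\nu$ critical values in $[a,\infty)$.*

The proof occupies this section.

### 5.1. Min-max with local coefficients

For a subgroup $\Gamma\le\mathfrak S_m$, let $q:F\to B=F/\Gamma$ be the covering. Write $F_c$ and $B_c$ for the open sublevel sets $\{\Phi<c\}$. For $y\in H_*(B,B_a)$, with arbitrary local coefficients, put
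$$c(y)=\inf\{c\ge a:\ y\text{ maps to }0\text{ in }H_*(B,B_c)\}.$$
This is finite, since $\Phi$ is bounded above on $F$. Cap products and coefficient homomorphisms do not increase it.

**Lemma 5.** *Suppose $K$ is scattered and $c=c(y)>a$.*

1. *$c$ is a critical value.*
2. *$c(y\cap\alpha)<c$ for every cohomology class $\alpha$ of positive degree on $B$.*
3. *If $[a,c)$ contains no critical value, then $y=q_*y'$ for some $y'\in H_*(F,F_a)$ such that $y'\cap\alpha=0$ for every cohomology class $\alpha$ of positive degree on $F$.*

*The classes $\alpha$ may have arbitrary local coefficients.*

*Proof.* Let $S\subset B$ be compact and free of critical points. A partition of unity gives a smooth compactly supported vector field $\mathbf X$ on $B$ such that $\mathbf X\cdot\nabla\Phi\le0$ everywhere and $\mathbf X\cdot\nabla\Phi\le-1$ on $S$. By admissibility, we can take $\mathbf X$ to be a nonnegative multiple of $\mathbf V$ near the boundary. Since $\mathbf V$ points inward along every face, the forward flow preserves $B$.

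Taking $S=\Phi^{-1}[b,b']$ shows that $B_b\hookrightarrow B_{b'}$ and $F_b\hookrightarrow F_{b'}$ are homotopy equivalences whenever $[b,b']$ contains no critical value. This proves (1).

Let $\mathcal N\subset B$ be the preimage of the union of the open sets that cover $K/\mathfrak S_m$. By homotopy lifting, $q$ has a section over $\mathcal N$. Both this section and the inclusion $\mathcal N\to B$ are null-homotopic on each component, so they annihilate all cohomology of positive degree.

Choose an open set $\mathcal N'$ with $q(K)\subset\mathcal N'\Subset\mathcal N$, and take $S=\{\Phi\ge a\}\setminus\mathcal N'$. For small $\epsilon<c-a$, a trajectory that meets $\mathcal N'$ cannot leave $\mathcal N$ within time $2\epsilon$. Hence the time-$2\epsilon$ map sends $B_{c+\epsilon}$ into $B_{c-\epsilon}\cup\mathcal N$.

The class $y$ comes from $H_*(B_{c+\epsilon},B_a)$. By this deformation and excision, its image $\bar y\in H_*(B,B_{c-\epsilon})$ comes from $H_*(\mathcal N,\mathcal N\cap B_{c-\epsilon})$. Therefore $\bar y\cap\alpha=0$, which proves (2).

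The section lifts $\bar y$ to a class in $H_*(F,F_{c-\epsilon})$ annihilated by all cap products of positive degree. Under the hypothesis of (3), changing the level from $a$ to $c-\epsilon$ is an isomorphism on relative homology, for both $F$ and $B$ and for all coefficients. This proves (3). ∎

Let $\Sigma=M^m\setminus F$ be the collision set. The set $F_a\cup\Sigma$ is open in $M^m$, since its complement is compact. For coefficients defined on $M^m$, excision gives
$$H_*(M^m,F_a\cup\Sigma)\cong H_*(F,F_a). \tag{12}$$

### 5.2. Case 2 of Theorem B

We use a linking set modelled on that of [8]. Let $\mathbb T=\mathbb R/\mathbb Z$. Choose a map $f:M\to\mathbb T$ and a loop $z$ in $M$ on which $f$ has degree one. Put
$$Q=\{x\in\mathbb T^m:x_j-x_1=(j-1)/m\text{ for all }j\},\qquad Q'=(f^m)^{-1}Q\subset F,$$
where $f^m=f\times\dots\times f$. Then
$$(\mathbb T^m,\mathbb T^m\setminus Q)\cong\mathbb T\times(\mathbb T^{m-1},\mathbb T^{m-1}\setminus\{\mathrm{pt}\}).$$

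Take $\Gamma=1$. Let $\mu\in H_m(F,F_a)$ be the class given by $z^{\times m}$ and (12), and let $\theta$ generate $H^1(\mathbb T)$. Under $f^m$, the classes $\mu$ and $\mu\cap(f\circ\mathrm{pr}_1)^*\theta$ map to generators of $H_m$ and $H_{m-1}$ of the pair above. So both have min-max value at least $\min_{Q'}\Phi>a$. Lemma 5 gives two distinct critical values.

### 5.3. The fundamental class, and case 1

Let $\Omega$, hence $M$, be $(d,\mathbb K)$-essential with $d\ge2$. Fix $f:M\to Y$, $L$, and $z\in H_d(M;f^*L)$ with $f_*z\ne0$. Embed $Y$ linearly in a Euclidean space.

The simplicial cycle representing $f_*z$ has a nonzero coefficient $l$ on some $d$-simplex. Let $0$ denote the barycentre of that simplex, and let $D$ be a small open ball of $Y$ around $0$. It is a Euclidean $d$-ball, of radius $R$ say. Choose a morphism of local systems $\gamma:L|_D\to\mathbb K$ with $\gamma(l)=1$, and put $E=F_m(D)$.

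Fix small radii $0<r_2<\dots<r_m<R$. For each permutation $\tau$ of $\{2,\dots,m\}$, put
$$Q_\tau=\{x\in Y^m:|x_{\tau(j)}-x_1|=r_j\text{ for }2\le j\le m\},$$
$$T_\tau=Q_\tau\cap\{x_1=0\}\cong(S^{d-1})^{m-1}.$$
These sets are needed only in §5.5.

The function $\sum_i(R^2-|x_i|^2)^{-1}+\sum_{i<j}|x_i-x_j|^{-2}$ is proper on $E$. Being semialgebraic, it has finitely many critical values. A large closed sublevel set $T$ is therefore a compact invariant manifold with boundary that contains every $T_\tau$, and $E\setminus T$ is a collar. Define
$$Q=T\cup\bigcup_\tau Q_\tau\subset F_m(Y),\qquad Q'=(f^m)^{-1}Q\subset F.$$
Both sets are compact.

The local system $(f^*L)^{\boxtimes m}$ descends to a system $\mathcal L$ on $B$, with $\Gamma$ permuting the tensor factors. For each $\mathbb K\Gamma$-module $A$ we define
$$\Theta_\Gamma:H_*(B,B_a;\mathcal L\otimes A)\longrightarrow H_*\big(E/\Gamma,(E\setminus T)/\Gamma;A\big)$$
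in three steps:

1. Enlarge $B_a$ to the complement of the compact set $(f^m)^{-1}T/\Gamma$.
2. Excise to its open neighbourhood $(f^m)^{-1}E/\Gamma$.
3. Push forward by $f^m$ and apply $\gamma^{\otimes m}$ to the coefficients.

By naturality, $\Theta_\Gamma$ commutes with cap products by classes pulled back from the group cohomology of $\Gamma$, and $\Theta_\Gamma q_*=q_*\Theta_1$. Also,
$$\Theta_\Gamma y\ne0\quad\Longrightarrow\quad c(y)\ge\min_{Q'}\Phi>a. \tag{13}$$
The orientation system of $E/\Gamma$ is $\mathrm{sgn}^d$, where $\mathrm{sgn}$ is the sign representation over $\mathbb K$.

**Lemma 6.** *There is a class $\mu\in H_{md}(B,B_a;\mathcal L\otimes\mathrm{sgn}^d)$ such that $\Theta_\Gamma(\mu\cap e)\ne0$ for every $e\in H^*(\Gamma;A)$ whose pullback to $E/\Gamma$ is nonzero.*

*Proof.* Represent $z$ by a simplicial cycle. A permutation $g$ multiplies the cellular cycle $z^{\times m}$ by $\mathrm{sgn}(g)^d$. So this cycle is invariant once its coefficients are twisted by $\mathrm{sgn}^d$.

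Barycentrically subdivide the product cell structure until every simplex meeting $\Sigma$ lies in $F_a\cup\Sigma$, and discard those simplices. What remains is an invariant relative cycle of $(F,F_a)$, representing the image of $z^{\times m}$ under (12). Since $\Gamma$ acts freely on $F$, this cycle is the full lift of a relative cycle $\mu$ of $(B,B_a)$.

The local degree of $\Theta_\Gamma\mu$ at a point of $T/\Gamma$ can be computed upstairs, where it equals $\gamma(l)^m=1$. Hence $\Theta_\Gamma\mu$ is the twisted fundamental class along $T/\Gamma$. By Poincaré–Lefschetz duality, cap product with this class is injective on $H^*(T/\Gamma;A)\cong H^*(E/\Gamma;A)$. ∎

With $\Gamma=1$ and $e=1$, Lemmas 5 and 6 and (13) give a critical value. By Lemma 3, this proves case 1 when $d(\Omega)\ge2$. If $d(\Omega)=1$, then $H^1(\Omega;\mathbb Z)\ne0$ and §5.2 applies.

### 5.4. Case 3

Now let $\mathbb K=\mathbb F_p$. We use the following theorem. It is due to Vassiliev [18] for $d=2$; for general $d$, see [11] or [4].

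> If $d\geq 2$ and $m$ is a power of $p$, then the mod $p$ Euler class
> $$e_m\in H^{(d-1)(m-1)}(\mathfrak S_m;\mathrm{sgn}^{d-1})$$
> of $d-1$ copies of the representation $\{x\in\mathbb R^m:\sum x_i=0\}$ has nonzero pullback to $F_m(\mathbb R^d)/\mathfrak S_m$.

Here $e_1=1$. Following Vassiliev, write a general $m$ as $m_1+\dots+m_s$, where $s=s_p(m)$ and each $m_i$ is a power of $p$. Put
$$\Gamma=\prod_i\mathfrak S_{m_i},\qquad r=(d-1)(m-s),\qquad e=e_{m_1}\times\dots\times e_{m_s}\in H^r(\Gamma;\mathrm{sgn}^{d-1}).$$
Choose disjoint balls $D_i\subset D$. By the Künneth formula, $e$ is nonzero on $\prod_iF_{m_i}(D_i)/\mathfrak S_{m_i}$, and hence on $E/\Gamma$. Lemma 6 and (13) give $c(\mu\cap e)>a$.

Let $I$ be the augmentation ideal of $\mathbb F_p\Gamma$. Let $\mathfrak b\in H^1(\Gamma;I)$ be the Berstein–Schwarz class, that is, the class of the extension
$$0\to I\to\mathbb F_p\Gamma\to\mathbb F_p\to0.$$
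Tensor this sequence with the modules $I^{\otimes j}$ and splice. The result is a free resolution of $\mathbb F_p$ with $r$-th syzygy $I^{\otimes r}$. Consequently every class of degree $r$, in particular $e$, is the image of $\mathfrak b^r$ under a coefficient homomorphism (cf. [9]).

It follows that $c(\mu\cap\mathfrak b^j)\ge c(\mu\cap e)>a$ for $0\le j\le r$. Lemma 5 now gives
$$c(\mu)>c(\mu\cap\mathfrak b)>\dots>c(\mu\cap\mathfrak b^r)\ge c(\mu\cap e)>a. \tag{14}$$
The first $r+1$ numbers are distinct critical values.

### 5.5. Case 4

Let $m$ be a power of $p$, so that $\Gamma=\mathfrak S_m$ and $r=(d-1)(m-1)$. The class $y=\mu\cap e$ has degree $m+d-1$. By (14), it suffices to find a critical value in $[a,c(y))$.

Suppose there is none. Lemma 5(3) gives
$$y'\in H_{m+d-1}\big(F,F_a;(f^*L)^{\boxtimes m}\big),\qquad q_*y'=y,$$
annihilated by all cap products of positive degree. Since $\Theta_\Gamma y\neq0$, we have $\Theta_1y'\ne0$. We will contradict this by finding a nonzero cap product.

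**The cycles $T_\tau$ form a basis of $H_r(E;\mathbb F_p)$.** This space has dimension $(m-1)!$, since the Poincaré polynomial of $E$ is $\prod_{j<m}(1+jt^{d-1})$; see [7].

Let $\omega_{ij}$ be the pullback of the generator of $H^{d-1}(S^{d-1})$ by the direction of $x_i-x_j$. On $T_\tau$ it is, up to sign, the class of the sphere factor belonging to whichever of $x_i,x_j$ is farther from $0$. The product
$$\omega_{1,\tau'(2)}\,\omega_{\tau'(2),\tau'(3)}\cdots\omega_{\tau'(m-1),\tau'(m)}$$
is therefore nonzero on $T_\tau$ exactly when the radii increase along $1,\tau'(2),\dots,\tau'(m)$. This happens exactly when $\tau'=\tau$, so the $(m-1)!$ cycles $T_\tau$ are independent.

By duality, $\Theta_1y'$ has nonzero intersection number with some $T_\tau$. Fix this $\tau$.

**The intersection number factors through a cap product.** Put
$$\mathcal U=\{x\in Y^m:|x_j-x_1|<2r_m\text{ for all }j\},$$
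with $\mathcal U=Y$ if $m=1$. This is a neighbourhood of $Q_\tau$. Since $r_m$ is small, a neighbourhood retraction onto $Y$ turns the segments $[x_j,x_1]$ into homotopies $\mathrm{pr}_j\simeq\mathrm{pr}_1$ on $\mathcal U$. These identify $L^{\boxtimes m}|_{\mathcal U}$ with $\mathrm{pr}_1^*L^{\otimes m}$, compatibly with the trivialization over $D^m$.

Let $v\in H^{m-1}(\mathcal U,\mathcal U\setminus Q_\tau;\mathbb F_p)$ be the pullback of the generator of $H^{m-1}(\mathbb R^{m-1},\mathbb R^{m-1}\setminus0)$ under
$$x\mapsto\big(|x_{\tau(j)}-x_1|-r_j\big)_{j=2}^m.$$
Let $\alpha_0\in H^d(Y,Y\setminus0;(L^{\otimes m})^*)$ be the local orientation class with coefficient $\gamma^{\otimes m}$, and let $\alpha$ be its image in $H^d(Y;(L^{\otimes m})^*)$.

The equations $x_1=0$ and $|x_{\tau(j)}-x_1|=r_j$ cut out $T_\tau$ transversally in $E$. Thus $\mathrm{pr}_1^*\alpha_0\cup v$ is, up to sign, the Thom class of $T_\tau$ with coefficient $\gamma^{\otimes m}$. After excision to $\mathcal U$, the nonzero intersection number is therefore
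$$\pm\big\langle\mathrm{pr}_1^*\alpha_0\cup v,\ f^m_*y'\big\rangle=\pm\big\langle v,\ f^m_*\big(y'\cap(f\circ\mathrm{pr}_1)^*\alpha\big)\big\rangle,$$
where $L^{\otimes m}$ is paired with its dual. Hence $y'\cap(f\circ\mathrm{pr}_1)^*\alpha\neq0$. Since $\alpha$ has degree $d>0$, this is a contradiction. Proposition 4 is proved. ∎

## 6. Proofs of the theorems

### Theorem B

Take $Q'$ from Proposition 4. Fix $a<\min_{Q'}\varphi-1$ and put
$$\mathcal C=\{\xi\in F:\varphi(\xi)\ge a-1\}.$$
Choose a symmetric cutoff $\zeta\in C_c^\infty(F_m(\Omega))$ equal to $1$ near the compact set $\mathcal C$. Since $F_m(\Omega)$ is connected, Proposition 1 applies on some $\mathcal O\supset\operatorname{supp}\zeta$. Set
$$\Phi=\varphi+\zeta(\Phi_\rho-\varphi).$$
For small $\rho$, Lemma 2 shows that $\Phi$ is admissible. Moreover $|\Phi-\varphi|<1$, so $a<\min_{Q'}\Phi$ and $K\subset\mathcal C$. Since $\Phi=\Phi_\rho$ near $\mathcal C$, each $\xi\in K$ gives a solution $u_\xi$ satisfying (2).

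If $\{u_\xi:\xi\in K\}$ is infinite, we are done. Otherwise the fibres of the continuous map $\xi\mapsto u_\xi$ partition $K/\mathfrak S_m$ into finitely many compact sets.

Suppose $u_\xi=u_{\xi'}$. By (2), $u_\xi(\xi_j)=2N|\log\rho|+O(1)$. The expansion (2) for $\xi'$ then forces some $\xi'_i$ to lie within $O(\rho)$ of $\xi_j$. Thus $\xi'$ lies within $O(\rho)$ of a permutation of $\xi$.

Each fibre therefore has diameter $O(\rho)$, and lies in a fixed compact subset of the locally contractible space $F/\mathfrak S_m$. For small $\rho$ the fibres have disjoint null-homotopic neighbourhoods, so $K$ is scattered.

Proposition 4 now gives $\nu$ distinct critical values. Since $\Phi_\rho(\xi)$ is an affine function of the energy of $u_\xi$, the corresponding solutions are distinct. ∎

### Theorem A, parts 1 and 2

If $d=1$, apply Theorem B(2). If $d\ge2$, Lemma 3(3) allows every prime $p$ in Theorem B(3) and B(4). The lower bound $2$ follows from B(4) when $m=1$, and from $m-s_2(m)\ge1$ when $m\ge2$. ∎

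### Theorem A, part 3

We first show that $\varphi$ is a Morse function for generic $k$. For fixed $m$, the absence of degenerate critical points in a given compact subset of $F_m(\Omega)$ is an open condition on $k\in C^2$.

It is also dense. Approximate $k$ by a smooth function and multiply by $e^P$, where $P$ ranges over the polynomials of degree at most $2m$. The gradients of $P$ at $m$ distinct points can be prescribed arbitrarily. So $(P,\xi)\mapsto\nabla\varphi(\xi)$ is a submersion, and parametric transversality applies. A countable intersection gives a residual set of $k$ for which $\varphi$ is Morse for every $m$.

Next, let $X\simeq M$ be a complex of dimension at most three. The group $H^3(X;\mathbb Z)$ is free, by Alexander duality. So for $j=2,3$, every class in $H^j(X;\mathbb F_2)$ has an integral lift. The lift is represented by a map to $K(\mathbb Z,j)$, which has a model with 3-skeleton $S^j$. Hence §5.3 applies with $d$ replaced by $j$, and with $Y=S^j$, $L=\mathbb F_2$ and $\Gamma=\mathfrak S_m$.

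We use Cohen's computation [7]. The algebra
$$\bigoplus_mH_*(F_m(\mathbb R^j)/\mathfrak S_m;\mathbb F_2)$$
is polynomial, with one generator of weight $m=2^i$ for each nondecreasing sequence of length $i\ge0$ in $\{1,\dots,j-1\}$. It injects into $\bigoplus_mH_*(\mathfrak S_m;\mathbb F_2)$.

Thus $H^*(E/\mathfrak S_m;\mathbb F_2)$ has dimension $\beta_j(m)$, and all its classes come from $H^*(\mathfrak S_m;\mathbb F_2)$. Apply Lemma 6 to $\Phi=\varphi$ and a regular value $a<\min_{Q'}\varphi$. It gives
$$\dim H_*(B,B_a;\mathbb F_2)\ge\beta_j(m).$$
The descending flow preserves $B$, so the Morse inequalities give at least $\beta_j(m)$ orbits of nondegenerate critical points. Each persists under the $C^1$-small perturbation $\Phi_\rho$, by the Brouwer degree. The resulting solutions have different concentration sets, so they are distinct.

Finally, keeping only the first $i+1$ factors of the first generating function gives $\beta_3(m)\ge\beta_2(m)\ge c_im^i$, with $c_i>0$, for every $i$. ∎
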